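\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{\textbf{Sharp Asymptotics of Load Imbalance in Remote Queues}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well parallel queues can be balanced when customers need a long time to reach them. In the heavy-traffic model of He, Yang, and Yu, traveling delays are of order $\sqrt n$, the horizon is of order $n$, and the randomized join-the-shortest-queue (RJSQ) policy keeps the load imbalance within $O(n^{1/4}\sqrt{\log n})$. The tightness of this bound was left open. We prove that when delays are positive, no nonanticipating policy can improve its order. If a customer's delay does not depend on the destination, we find the smallest achievable constant and a policy that attains it. For a common delay, with two arbitrary stations or any number of identical stations, we obtain a closed-form asymptotic formula for the load imbalance under the RJSQ policy. The formula identifies the optimal balancing fraction, including its constant. With $s$ identical exponential servers, the best RJSQ policy has $(2s-1+\sum_{i<s}1/i)^{1/2}$ times the smallest possible load imbalance.
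\end{abstract}

\section{Introduction}

A queue is called \emph{remote} if customers must choose it before traveling to it. A dispatcher who assigns customers to remote queues acts on information that is out of date when they arrive. Sending everyone to the shortest queue then produces large oscillations. \citet{HYY} proposed a remedy, the \emph{randomized join-the-shortest-queue} (RJSQ) policy. It routes customers at random in proportion to service capacity, except that the shortest queue receives an extra probability $\chi$, the \emph{balancing fraction}.

Their analysis concerns a sequence of systems in heavy traffic, with delays of order $\sqrt n$. Let $\Delta_n$ be the \emph{load imbalance}, the largest difference between two weighted queue lengths during $[0,nT]$. Their Theorem~2 states that, with probability 1,
\begin{equation}\label{eq:old}
\Delta_n=O\Big(\sqrt n\,\chi_n+\frac{\log\log n+\log(n\chi_n^2)}{\chi_n}\Big).
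\end{equation}
For $\chi_n$ of order $n^{-1/4}\sqrt{\log n}$, this gives $\Delta_n=O(a_n)$ (their Corollary~1), where
\[
a_n=n^{1/4}\sqrt{\log n}.
\]
In the other direction, their Proposition~1 gives a lower bound of order $n^{1/4}\sqrt{\log\log n}$ in one example, for infinitely many $n$. Three questions remain. Is $a_n$ the true order? Can a policy that remembers its decisions do better? Which balancing fraction is optimal?

Consider two exponential servers of unit rate, both $\sqrt n\,d$ time units away from the customers. For this system our answers are as follows. The smallest load imbalance that any policy can achieve is asymptotic to $\sqrt{2d}\,a_n$. The RJSQ policy with $\chi_n=x\,n^{-1/4}\sqrt{\log n}$ satisfies
\[
\frac{\Delta_n}{a_n}\longrightarrow
\begin{cases}
8dx+1/(4x), & 16dx^2\le1,\\
4dx+2\sqrt d, & 16dx^2>1.
\end{cases}
\]
The best choice is $x=1/\sqrt{32d}$, and it gives exactly twice the smallest possible imbalance.

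More generally, we prove a lower bound of order $a_n$ for every nonanticipating policy in the model of \citet{HYY} with positive delays and random service times (Theorem~\ref{thm:lower}). When delays depend on the origin but not on the station, we find the optimal constant and an optimal policy (Theorem~\ref{thm:minimax}). For a common delay, we replace \eqref{eq:old} by an asymptotic equality (Theorem~\ref{thm:rjsq}), which yields the optimal balancing fraction (Corollary~\ref{cor:opt}).

The last result takes most of the work. The worst imbalance is caused by a rare event in which the stations part from the shortest queue one at a time, each followed by a full load of customers still on the road. To show that this event occurs, we must exclude the possibility that the system settles into a fast oscillation of small amplitude. We do so by a volume argument.

Section~\ref{sec:lit} reviews related work, and Section~\ref{sec:model} describes the model. Section~\ref{sec:limits} treats arbitrary policies, and Section~\ref{sec:fraction} treats the RJSQ policy. Section~\ref{sec:sketch} outlines the proofs, which are given in full in the appendices. Section~\ref{sec:end} lists what remains open.

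\section{Related Literature}\label{sec:lit}

The closest work is \citet{HYY}. We use their model, their policy, and their decomposition of the routing noise. Their Example~2 argues that service completions during a delay cannot be compensated by any policy. Our universal lower bounds build on this idea.

\citet{Mitz} described the herd behavior caused by old information, and \citet{Lip} posed load balancing with such information as an open problem. Routing by a prediction of future queue lengths was studied by \citet{KK} in discrete time, and by \citet{AL} in a heavy-traffic regime with longer delays than ours. The policy in Theorem~\ref{thm:minimax} belongs to this family; our contribution is its optimality with the exact constant. \citet{AP} recently analyzed the local stability of a fluid model with delayed actions and infinite-server stations.

\citet{LS} proved related bounds for balls allocated in batches of size $b$ to $N$ bins. A small bias toward lighter bins achieves a gap of order $\sqrt{(b/N)\log N}$, which is optimal among rules that fix their allocation probabilities during a batch. Their model has no service process, and their bounds hold up to constant factors as $N$ grows.

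Without delays, weakly biased routing leads to rank-based diffusions \citep{BBE}. Without noise, the two-station system reduces to a relay equation with delay, whose fast oscillations are known to be unstable \citep{FFS}. Lemma~\ref{lem:flat} is the counterpart of that fact that we need for $s$ stations. Our increment estimates are of the type introduced by \citet{CR}, and forcing a system along a path of small action is the method of \citet{FW}.

\section{Routing in Heavy Traffic}\label{sec:model}

There are $s\ge2$ single-server stations, each work-conserving and first-come, first-served. The $i$th service at station $k$ takes time $w_k(i)/\mu_k$, where the $w_k(i)$ are positive and i.i.d.\ with mean 1 and variance $c_k^2$. Put $\mu=\sum_k\mu_k$. In the $n$th system, the times between the appearances of customers are $z(j)/\lambda_n$, where the $z(j)$ are positive and i.i.d.\ with mean 1. Each customer comes from one of finitely many origins, from origin $m$ with probability $p_m>0$, and then needs time $\sqrt n\,d_{m,k}$ to reach station $k$. Customer $j$ also carries a uniform variable $u(j)$ on $[0,1)$. All these variables are independent and shared by all the systems, which start empty. We assume throughout that
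\begin{equation}\label{eq:assume}
\sqrt n\Big(1-\frac{\lambda_n}{\mu}\Big)\to\beta\in\mathbb R,\qquad
\mathbb E\Big[z(1)^4+\sum_k w_k(1)^4\Big]<\infty,\qquad \sum_kc_k>0 .
\end{equation}

Let $Q_k(t)$ be the number of customers at station $k$, and let $L_k=Q_k/\mu_k$ be the weighted queue length. The index $n$ is suppressed on processes. For a fixed $T>0$, the load imbalance is
\[
\Delta_n=\sup_{0\le t\le nT}\max_{k,k'}|L_k(t)-L_{k'}(t)| .
\]
The statements in \citet{HYY} concern $\Delta_n/\sqrt n$.

A policy is \emph{admissible} if the destination of customer $j$ is a measurable function of the following: all appearance times and origins, past and future; the variables $u(1),\dots,u(j)$; any independent randomization; and the durations of the services begun before customer $j$ appears. Such a policy may thus use the entire history.

A \emph{routing plan} divides $[0,1)$, for each origin, into $s$ consecutive intervals. It sends customer $j$ to the station whose interval contains $u(j)$. An RJSQ policy shifts the endpoints of these intervals according to the current ranking of the $L_k$. Every version in \citet{HYY}, with known or unknown origins, is admissible and has the following property for some constant $C$:
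\begin{equation}\label{eq:perturb}
\text{each endpoint is shifted by at most }C\chi_n .
\end{equation}

\section{Limits of Load Balancing}\label{sec:limits}

Put $\sigma_k^2=c_k^2/\mu_k$ and $\underline d_k=\min_m d_{m,k}$, and define
\[
\kappa=\max_{k\ne k'}\sqrt{(\underline d_k\wedge\underline d_{k'})(\sigma_k^2+\sigma_{k'}^2)} .
\]
This number is positive if all delays are positive. We will also use the condition
\begin{equation}\label{eq:growth}
\log(n\chi_n^2)/\log\log n\to\infty .
\end{equation}

\begin{theorem}\label{thm:lower}
Under any sequence of admissible policies, the following hold with probability 1.

\textup{(a)} $\liminf_n\Delta_n/a_n\ge\kappa/\sqrt2$.

\textup{(b)} If the policies satisfy \eqref{eq:perturb}, with $\chi_n=O(n^{-1/4}\sqrt{\log n})$ and \eqref{eq:growth}, then
\[
\liminf_n\frac{\chi_n\Delta_n}{\log(n\chi_n^2)}>0 .
\]
\end{theorem}

Part (a) closes the gap left by \citet{HYY}. When $\kappa>0$, their tuned RJSQ policy has load imbalance of exact order $a_n$, and this order is optimal among all policies. Part (b) shows that \eqref{eq:old} is also tight for every smaller balancing fraction that satisfies \eqref{eq:growth}.

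Suppose next that the delays are \emph{station-independent}, meaning that $d_{m,k}=d_m$. Let origin 1 have the smallest delay, and put $D=\sqrt n\,d_1$. The arrivals up to time $t+D$ are determined by the decisions made up to time $t$. Let the \emph{forecast} $F_k(t)$ be the value that $L_k$ would have at time $t+D$ if, after time $t$, it jumped by $1/\mu_k$ at each arrival and otherwise decreased at unit rate while positive.

The \emph{forecast policy} sends a customer who appears at origin 1 at time $t$ to a station minimizing $F_k(t-)$. It sends a customer from an origin $m\ne1$ to a station minimizing the number previously sent from $m$ to $k$, divided by $\mu_k$.

\begin{theorem}\label{thm:minimax}
Assume the delays are station-independent. Under any sequence of admissible policies, $\liminf_n\Delta_n/a_n\ge\kappa$ with probability 1. Under the forecast policy, $\Delta_n/a_n\to\kappa$ with probability 1.
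\end{theorem}

The optimal constant therefore depends only on the shortest delay and the two largest values of $\sigma_k$. It does not depend on $T$, on $\beta$, or on the variability of the appearance process.

\section{Balancing Fraction}\label{sec:fraction}

In this section there is one origin, and the delay to every station is $D=\sqrt n\,d$ with $d>0$. We assume that \emph{either $s=2$, or all stations have the same $\mu_k$ and the same $c_k$}. The RJSQ policy chooses station $k$ with probability $\mu_k/\mu+\chi_n$ if $k$ is ranked first (shortest), and with probability $\mu_k/\mu-\chi_n/(s-1)$ otherwise. Ties may be broken by any admissible rule that does not use the current customer's uniform variable. Put
\[
v_n=\frac{\chi_n}{s-1}\sum_{k}\frac{\mu}{\mu_k},\qquad
\sigma^2=\frac1s\sum_k\frac{1+c_k^2}{\mu_k},\qquad
\alpha_s=\sum_{i=1}^{s-1}\Big(1+\frac1i\Big),
\]
and $\ell_n=\min\{\frac12\log n,\ \log(n\chi_n^2)\}$. Define
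\begin{align}
\Lambda_n&=\max_{r\ge0}\Big\{v_nD(1-r)+\sigma\sqrt{2\ell_nD(\alpha_s+sr)}\Big\}\label{eq:Lambda}\\
&=\begin{cases}
\Big(1+\dfrac{\alpha_s}{s}\Big)v_nD+\dfrac{s\sigma^2\ell_n}{2v_n}, & 2\alpha_sv_n^2D\le s^2\sigma^2\ell_n,\\[8pt]
v_nD+\sigma\sqrt{2\alpha_sD\ell_n}, & \text{otherwise.}
\end{cases}\notag
\end{align}

\begin{theorem}\label{thm:rjsq}
Assume $\chi_n\to0$ and $\sqrt n\chi_n\to\infty$. The following hold in probability. Parts \textup{(a)} and \textup{(b)} also hold with probability 1 under \eqref{eq:growth}.

\textup{(a)} $\Delta_n\le(1+o(1))\Lambda_n$.

\textup{(b)} If $\chi_n=O(n^{-1/4}\sqrt{\log n})$, then $\Delta_n/\Lambda_n\to1$.

\textup{(c)} Suppose $n^{1/4}\chi_n/\sqrt{\log n}\to\infty$ and ties are broken by a fixed priority order. If $s=2$, then $\Delta_n/\Lambda_n\to1$. If $s\ge3$, then $\Delta_n\ge(1-1/s-o(1))\Lambda_n$.
\end{theorem}

The hypotheses on $\chi_n$ are exactly those under which \citet{HYY} proved complete resource pooling. With fixed priorities, the theorem gives the order of $\Delta_n$ on this whole range, and for two stations it gives the constant on the whole range.

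\begin{corollary}\label{cor:opt}
Assume $\chi_n\to0$ and $\sqrt n\chi_n\to\infty$. Assume also that ties are broken by a fixed priority order, or that $\chi_n=O(n^{-1/4}\sqrt{\log n})$. Put
\[
\kappa_{\mathrm{RJSQ}}=\sigma\sqrt{d(s+\alpha_s)},\qquad
\chi_n^*=\frac{s(s-1)\sigma}{2\sqrt{d(s+\alpha_s)}\,\sum_k\mu/\mu_k}\;n^{-1/4}\sqrt{\log n}.
\]
Then $\Delta_n/a_n\ge\kappa_{\mathrm{RJSQ}}-o(1)$ in probability. Moreover, $\Delta_n/a_n\to\kappa_{\mathrm{RJSQ}}$ in probability if and only if $\chi_n/\chi_n^*\to1$, and in that case the convergence holds with probability 1.
\end{corollary}

\begin{remark}
For identical stations, the price of using the best RJSQ policy instead of the forecast policy is
\[
\frac{\kappa_{\mathrm{RJSQ}}}{\kappa}=\sqrt{\frac{(1+c_1^{-2})(s+\alpha_s)}{2}} .
\]
With exponential service, this is about $2$, $2.55$, $2.97$, and $3.33$ for $s=2,3,4,5$. For unit service rates, the corresponding values of $\chi_n^*\sqrt{D/\log n}$ are about $0.177$, $0.185$, $0.178$, and $0.170$. \citet{HYY} observed a similar insensitivity to $s$ in simulations of a different criterion, the mean customer count.
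\end{remark}

\section{Proof Sketches}\label{sec:sketch}

The horizon contains about $\sqrt n$ windows of the length of a delay. The arrivals in a window are fixed when it begins, but the service times are not. A Gaussian deviation of size $\kappa a_n$ has probability about $n^{-1/2}$, so any slightly smaller deviation occurs in some window. A policy could blunt such deviations by keeping the queues nearly empty. Its total idle time is limited, however, and this gives Theorem~\ref{thm:lower}. With station-independent delays, the queues must be long for an extended period, and the full constant follows.

For Theorem~\ref{thm:rjsq}(a), we order the stations by the last time each was shortest. These times divide the recent past into phases. In phase $i$, only $i$ stations can be shortest. They are guaranteed additional customers only after the phase has lasted a full delay, and a phase of that length contributes a variance proportional to $1+1/i$. This explains $\alpha_s$ and leads to \eqref{eq:Lambda}.

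For the matching lower bound, we construct a path along which all these inequalities are tight. It starts with equal queues and with all the additional customers traveling to one station. We show that this state can be reached from any other with arbitrarily small action. The reason is that, in a persistent fast oscillation, the map from one change of shortest queue to the next doubles volume on a bounded set.

\section{Concluding Remarks}\label{sec:end}

The order of the optimal load imbalance is now known for all positive delays in the model of \citet{HYY}, but the constants are known only under symmetry assumptions. We have not determined the optimal constant when delays depend on the station. Nor have we extended Theorem~\ref{thm:rjsq} to several origins, or to three or more unequal stations. In Theorem~\ref{thm:rjsq}(c), a factor $s/(s-1)$ remains for $s\ge3$; this regime does not affect the optimal balancing fraction. Finally, our criterion is a supremum over time, and the results say nothing about stationary means.

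\appendix
\section*{Appendices}

\subsubsection*{Notation}
We write $F(u,t]=F(t)-F(u)$. The unit vectors of $\mathbb R^s$ are $e_k$, and $\Pi$ is the orthogonal projection onto $\mathbb H=\{x:\sum_kx_k=0\}$. The \emph{range} of a vector is its largest coordinate minus its smallest. Let $E(t)$ count the appearances by time $t$, and $E^m(t)$ those at origin $m$; both vanish for $t<0$. For station $k$, let $A_k$ count arrivals, let $S_k$ be the renewal process of service times, let $B_k(t)$ be the busy time, and put $I_k(t)=t-B_k(t)$. With
\[
Y_k(t)=A_k(t)/\mu_k-t,\qquad Z_k(t)=B_k(t)-S_k(B_k(t))/\mu_k,
\]
the reflection formula gives
\begin{equation}\label{eq:refl}
L_k(t)=Y_k(t)+Z_k(t)+I_k(t)=\sup_{0\le u\le t}(Y_k+Z_k)(u,t].
\end{equation}
The jumps of $L_k$ are bounded.

\section{Preliminaries}

Each proof uses two scales $\ell_n\to\infty$ and $h_n$ such that
\[
\liminf_n h_n/\sqrt n>0,\qquad \log(n/h_n)\sim\ell_n,
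\]
and we put $b_n=\sqrt{h_n\ell_n}$. Then $n^{1/4}=o(b_n)$, $b_n=o(h_n)$, and $b_n=\sqrt n\,e^{-(1/2+o(1))\ell_n}$.

We assume either that $\ell_n/\log\log n\to\infty$, or that $n$ runs along a subsequence on which $\sum_ne^{-\delta\ell_n}<\infty$ for all $\delta>0$. Every subsequence contains one of the second kind, so almost sure statements proved in this way hold in probability along the full sequence. Unless stated otherwise, estimates hold with probability 1 for large $n$, with deterministic constants, and uniformly over times in $[0,T'n]$ for any fixed $T'$.

We use three known results. In the first two, $X$ is a random walk with i.i.d.\ centered steps in a Euclidean space and finite fourth moments, and $\mathcal B$ is a Brownian motion with the same covariance.
\begin{itemize}
\item[(F1)] There is a coupling with $\sup_{t\le N}|X(t)-\mathcal B(t)|=o(N^{1/4})$ almost surely \citep{KMT,Ein}.
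\item[(F2)] For each $N\ge1$, there is a coupling with $\mathbb E\sup_{t\le N}|X(t)-\mathcal B(t)|^4\le CN$, where $C$ depends only on the step distribution \citep{GZ}.
\item[(F3)] If a martingale $M$ starts at 0, has differences bounded by $c$, and has predictable variation at most $y$, then $\mathbb P[\max|M|\ge x]\le2\exp(-x^2/(2cx+2y))$ \citep{Fre}.
\end{itemize}

Let $J_1,\dots,J_s$ be consecutive subintervals of $[0,1)$ with lengths $\mu_k/\mu$. Define the walks
\[
V_k(t)=\frac1{\mu_k}\sum_{i\le\mu_kt}(w_k(i)-1),\qquad
U_k(t)=\frac1{\mu_k}\sum_{j\le\mu t}\Big(1_{\{u(j)\in J_k\}}-\frac{\mu_k}{\mu}\Big).
\]
The vectors $U$ and $V$ are independent. Their covariance rates are $1_{\{k=k'\}}/\mu_k-1/\mu$ and $1_{\{k=k'\}}\sigma_k^2$, respectively. Call a process $F$ \emph{moderate} if
\[
|F(u,t]|\le C\sqrt{(t-u)\ell_n}+o(b_n)\quad\text{for }u\le t .
\]

\begin{lemma}\label{lem:incr}
\textup{(a)} Every centered random walk with finite fourth moments is moderate.

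\textup{(b)} Fix real numbers $g_1,\dots,g_J$ and coordinates $X_1,\dots,X_J$ of $(U,V)$, with repetitions allowed. Uniformly over times $u_i\le t_i\le u_i+Kh_n$ that all lie within $h_n\ell_n$ of one another,
\[
\sum_ig_iX_i(u_i,t_i]\le\sqrt{2\ell_n\mathsf V}+o(b_n).
\]
Here $K$ is fixed, and $\mathsf V$ is the variance of the sum when the walks are replaced by their Brownian approximations.
\end{lemma}

\begin{proof}
By (F1), it suffices to treat Brownian motions. Fix $\delta\in(0,1)$. Let $N$ be the least power of 2 above $T'n$, and put $\ell=\lceil\ell_n\rceil$. Use a grid on $[0,N]$ with mesh $\epsilon=Ne^{-(1+\delta)\ell}$, so that $\epsilon=o(h_n)$.

Apply the Gaussian tail bound to all pairs of grid points, and the reflection principle to all cells. For a large constant $C$, this gives $|\mathcal B(u,t]|\le C\sqrt{(t-u+\epsilon)\ell}$ for all $u\le t\le N$, except with probability $O(e^{-\ell})$. This is the bound in (a).

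For (b), rounding the times to the grid changes the sum by $o(b_n)$ and its variance by $o(h_n)$. The rounded times lie within $Ne^{-(1-\delta)\ell}$ of one another, and there are $O(e^{(1+(4J+1)\delta)\ell})$ such configurations. Hence, except with probability $O(e^{-\delta\ell})$, each rounded sum is at most $\sqrt{2(1+(4J+2)\delta)\ell\mathsf V}$.

The exceptional events depend on $n$ only through $(N,\ell)$. If $\ell_n/\log\log n\to\infty$, then eventually $\delta\ell\ge2\log\log N$, and the probabilities are summable over all such pairs. Along a subsequence of the second kind, they are summable by assumption. Apply the Borel--Cantelli lemma and let $\delta\to0$, noting that $\mathsf V=O(h_n)$.
\end{proof}

The largest of $O(n)$ service or inter-appearance times is $o(n^{1/4})$. Therefore
\begin{equation}\label{eq:invert}
S_k(t)/\mu_k-t=-V_k(S_k(t)/\mu_k)+o(b_n),
\end{equation}
and a similar identity holds for $E$. Together with Lemma~\ref{lem:incr}(a) and \eqref{eq:assume}, these identities show that $S_k(t)-\mu_kt$, $E(t)-\mu t$, and $E^m(t)-p_m\mu t$ are moderate. So is $Z_k$, because $B_k$ is 1-Lipschitz.

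Define the clocks $\xi_0=E/\mu$ and $\xi_k=N_k/\mu_k$, where $N_k(t)$ is the number of services begun at station $k$ by time $t$. Then
\begin{equation}\label{eq:clock}
Z_k=V_k(\xi_k)+o(b_n),\qquad \xi_k(t)=t-I_k(t)-Z_k(t)+O(1).
\end{equation}
Consider a window that starts at time $t$, has length $O(h_n)$, and contains idle time $o(h_n)$. The clock increments in this window differ from the elapsed time by $o(h_n)$. Hence, throughout the window,
\begin{equation}\label{eq:replace}
\begin{aligned}
Z_k(t,t+u]&=V_k(\xi_k(t),\xi_k(t)+u]+o(b_n),\\
U(\xi_0(t),\xi_0(t+u)]&=U(\xi_0(t),\xi_0(t)+u]+o(b_n).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:idle}
The following hold under any policy.

\textup{(a)} $I_k(nT)=O(\Delta_n+\sqrt{n\ell_n})$.

\textup{(b)} Suppose the delays are station-independent and $0<\delta<1/2$. Then $\sum_kQ_k\ge\sqrt n\,e^{-\delta\ell_n}$ on some subinterval of $[0,nT]$ of length $ne^{-2\delta\ell_n}$.
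\end{lemma}

\begin{proof}
Let $t_0=O(\sqrt n)$ be the longest delay. Since $\sum_kA_k(t)\ge E(t-t_0)$, equation \eqref{eq:refl} gives
\[
\sum_k\mu_kI_k(t)\le\sum_kQ_k(t)+O(\sqrt{n\ell_n}).
\]
Whenever a server is idle, $\sum_kQ_k\le\mu\Delta_n$. This proves (a).

For (b), let $t\ge t_0$. By moderation, the number of arrivals in $(t_0,t]$ is
\[
\sum_mE^m(t_0-\sqrt nd_m,\ t-\sqrt nd_m]=E(t)-\mu t_0+O(b_n).
\]
The number of departures from station $k$ in $(t_0,t]$ is at most
\[
S_k(B_k(t_0),\ B_k(t_0)+t-t_0]=S_k(t)-\mu_kt_0+O(b_n).
\]
Consequently,
\begin{equation}\label{eq:total}
\sum_kQ_k(t)\ge E(t)-\sum_kS_k(t)-O(b_n),
\end{equation}
and this is trivial for $t\le t_0$.

By \eqref{eq:invert}, its analogue for $E$, and (F1), the right side is $\mathcal B(t)+O(t/\sqrt n+b_n\ell_n)$. Here $\mathcal B$ is a Brownian motion that does not depend on $n$, and it is nondegenerate by \eqref{eq:assume}. Take $N$ and $\ell$ as in the previous proof. The maximum of $\mathcal B$ on $[0,Ne^{-\delta\ell}]$ exceeds $\sqrt N e^{-3\delta\ell/4}$, except with probability $O(e^{-\delta\ell/4})$. These probabilities are summable as before. On the interval of length $ne^{-2\delta\ell_n}$ that follows the maximum, both the error term and the oscillation of $\mathcal B$ are $o(\sqrt n\,e^{-3\delta\ell/4})$.
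\end{proof}

Let $\mathcal F_t$ be generated by all appearance times, origins, and independent randomization, by the $u(j)$ with $j\le E(t)$, and by the $w_k(i)$ with $i\le N_k(t)$. Under an admissible policy, changing the remaining variables does not change the history up to time $t$. Conditioning on the values of $E(t)$ and the $N_k(t)$ thus shows that the remaining variables, indexed in order, keep their original joint law and are independent of $\mathcal F_t$.

Fix $K>0$, and consider the windows $[t_i,t_{i+1}]$ with $t_i=iKh_n$. For $0\le u\le K$, let $\hat X^i(u)$ be the vector with components
\[
\frac{U(\xi_0(t_i),\xi_0(t_i)+h_nu]}{\sqrt2\,b_n}\quad\text{and}\quad
\frac{V_k(\xi_k(t_i),\xi_k(t_i)+h_nu]}{\sqrt2\,b_n},\quad k=1,\dots,s.
\]
Let $\Sigma$ be the covariance rate of $(U,V)$. A \emph{target} is a function $\Sigma^{1/2}\phi$, where $\phi$ is absolutely continuous and $\phi(0)=0$. Its \emph{action} is $\int_0^K|\dot\phi|^2$. Give window $i$ an $\mathcal F_{t_i}$-measurable target, and fix a tolerance $\eta>0$. The window is a \emph{hit} if each component of $\hat X^i$ stays within $\eta$ of its target for as long as it involves only variables revealed by time $t_{i+1}$.

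\begin{lemma}\label{lem:hit}
Let $0<\theta'<\theta<1$, and suppose all targets have action at most $\theta'$. Then every run of $\lceil e^{\theta\ell_n}\rceil$ consecutive windows in $[0,nT]$ contains a hit. The same holds with $U$ omitted if all the $u(j)$ are included in $\mathcal F_0$.
\end{lemma}

\begin{proof}
By the Cameron--Martin formula and Jensen's inequality, the Brownian analogue of $\hat X^i$ stays within $\eta/2$ of the target with probability at least $\frac12e^{-\theta'\ell_n}$. By (F2), it can be coupled with $\hat X^i$ to within $\eta/2$, except with probability
\[
O(h_n/b_n^4)=O(h_n/n)=e^{-(1+o(1))\ell_n}.
\]
So the conditional probability of a hit, given $\mathcal F_{t_i}$, is at least $\frac14e^{-\theta'\ell_n}$. Being a hit is $\mathcal F_{t_{i+1}}$-measurable. The probability that some run has no hit is therefore at most $e^{2\ell_n}\exp(-\frac14e^{(\theta-\theta')\ell_n})$, which is summable in $n$.
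\end{proof}

Targets of bounded action are equicontinuous. Hence, in a hit with idle time $o(h_n)$, the left sides of \eqref{eq:replace}, divided by $\sqrt2\,b_n$, follow their targets within $\eta+o(1)$ over the whole window.

We record two consequences. They apply to those large $n$ for which $\Delta_n\le Cb_n$, where $C$ is any fixed constant.
\begin{itemize}
\item[(H1)] \emph{If $\theta'<1/2$, some hit contains idle time at most $\sqrt{h_n}=o(b_n)$.} To see this, take $\theta<1/2$. There are at least $e^{(1-\theta+o(1))\ell_n}$ hits. By Lemma~\ref{lem:idle}(a), at most $e^{(1/2+o(1))\ell_n}$ windows contain more idle time than $\sqrt{h_n}$.
\item[(H2)] \emph{If $\theta'<1$ and the delays are station-independent, all servers are busy throughout some hit.} Take $2\delta<1-\theta$. No queue is empty on the interval in Lemma~\ref{lem:idle}(b), because $\Delta_n=o(\sqrt n\,e^{-\delta\ell_n})$. That interval contains $e^{(1-2\delta+o(1))\ell_n}$ windows.
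\end{itemize}

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:minimax}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $K=1$, and include all the $u(j)$ in $\mathcal F_0$. For a pair $k\ne k'$, put $\varsigma^2=\sigma_k^2+\sigma_{k'}^2$ and
\[
P_i=(L_k-L_{k'})(t_i)+(Y_k-Y_{k'})(t_i,t_{i+1}].
\]
By \eqref{eq:refl},
\begin{equation}\label{eq:window}
(L_k-L_{k'})(t_{i+1})=P_i+(Z_k-Z_{k'})(t_i,t_{i+1}]+(I_k-I_{k'})(t_i,t_{i+1}].
\end{equation}
For either sign, there is a linear target of action $\theta'$ along which $V_k-V_{k'}$ changes by $\pm\varsigma\sqrt{2\theta'}\,b_n$.

(a) We may assume $\kappa>0$. Choose the pair that attains $\kappa$, and take $\ell_n=\frac12\log n$ and $h_n=\sqrt n(\underline d_k\wedge\underline d_{k'})$. Then $\varsigma\sqrt2\,b_n=\kappa a_n$. Every customer who reaches $k$ or $k'$ by time $t_{i+1}$ has appeared by time $t_i$, so $P_i$ is $\mathcal F_{t_i}$-measurable. Give the target the sign of $P_i$. Either $\Delta_n>\kappa a_n$, or (H1) and \eqref{eq:window} give
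\[
\Delta_n\ge\big(\sqrt{\theta'}\kappa-O(\eta)-o(1)\big)a_n .
\]
Let $\eta\to0$ and $\theta'\uparrow1/2$.

(b) Choose a pair with $\varsigma>0$. Take $\ell_n=\log(n\chi_n^2)$ and $h_n=\gamma\ell_n/\chi_n^2$, where $\gamma>0$ is small. Then $b_n=\sqrt\gamma\,\ell_n/\chi_n$. Define $P_i'$ like $P_i$, but with the arrivals that the unperturbed routing plan would produce in the window. This variable is $\mathcal F_{t_i}$-measurable.

By \eqref{eq:perturb}, a customer deviates from the plan only if $u(j)$ is within $C\chi_n$ of one of finitely many points. Since $\chi_nh_n/\log n\to\infty$, the Chernoff bound and the Borel--Cantelli lemma show that every interval of length $h_n$ contains at most $C'\chi_nh_n$ appearances of such customers. The constant $C'$ does not depend on $\gamma$. Thus $|P_i-P_i'|\le C''\sqrt\gamma\,b_n$.

Give the target the sign of $P_i'$, and take $\theta'=1/4$. For small $\gamma$ and $\eta$, (H1) and \eqref{eq:window} give $\Delta_n\ge\varsigma b_n/2$.
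\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
For the lower bound, repeat the proof of Theorem~\ref{thm:lower}(a) with (H2) in place of (H1), and let $\theta'\uparrow1$.

For the forecast policy, take $\ell_n=\frac12\log n$ and $h_n=\sqrt n$. By \eqref{eq:refl},
\begin{equation}\label{eq:forecast}
F_k(t)=\sup_{0\le u\le t+D}\big\{Y_k(u,t+D]+Z_k(u\wedge t,t]\big\}.
\end{equation}
We first show that the range of $F$ is $o(b_n)$. Let a bar denote the average over stations with weights $\mu_k/\mu$, and let $\omega(r,t)$ be the largest oscillation of any $Z_k$ on $[r,t]$. From \eqref{eq:forecast}, for $r\le t$,
\[
\bar F(t)\ge\bar F(r)+\bar Y(r+D,t+D]-\omega(r,t).
\]

Fix $k$ and $t$. Let $t'$ be the last time up to $t$ at which a customer from origin 1 was sent to $k$, or $0$ if there is none. Then $F_k(t')\le\bar F(t')+O(1)$. Choose $u$ that attains the supremum in \eqref{eq:forecast} to within 1, and put $r=t'\vee(u-D)$. Considering the cases $r=t'$ and $r>t'$ separately, we obtain
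\[
F_k(t)\le F_k(t')1_{\{r=t'\}}+Y_k(r+D,t+D]+\omega(r,t)+1 .
\]
In either case, the first term is at most $\bar F(r)+O(1)$.

No customer from origin 1 is sent to $k$ during $(r,t]$. The customers from each other origin are divided in proportion to the $\mu_k$, up to a bounded error. Hence $(Y_k-\bar Y)(r+D,t+D]=-E^1(r,t]/\mu+O(1)$. By moderation,
\[
F_k(t)-\bar F(t)\le-p_1(t-r)+C\sqrt{(t-r)\ell_n}+o(b_n)\le O(\ell_n)+o(b_n).
\]
So the range of $F$ is $o(b_n)$.

Comparing \eqref{eq:refl} with \eqref{eq:forecast}, we see that $L_k(t+D)-F_k(t)$ lies between the infimum and the supremum of $Z_k(u,t+D]$ over $u\in[t,t+D]$. Therefore
\[
\Delta_n\le\sup\big\{Z_k(u,t]-Z_{k'}(u',t]\big\}+o(b_n),
\]
where the supremum is over $k\ne k'$, $t\le nT$, and $u,u'\in[(t-D)^+,t]$.

In particular, $\Delta_n=O(b_n)$. By Lemma~\ref{lem:idle}(a) and \eqref{eq:clock}, all clocks differ from real time by $O(\sqrt{n\ell_n})=o(h_n\ell_n)$. Each clock advances by at most $D+o(h_n)$ in time $D$. Lemma~\ref{lem:incr}(b) now bounds the supremum by
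\[
\max_{k\ne k'}\sqrt{2\ell_nD(\sigma_k^2+\sigma_{k'}^2)}+o(b_n)=(\kappa+o(1))a_n .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:rjsq}(a)}\label{app:upper}

Write $v=v_n$. Take $\ell_n$ as in Section~\ref{sec:fraction}, and put $h_n=D\vee(\ell_n/v^2)$. Then $b_n\le vh_n$, and $\Lambda_n$ has the same order as $vD+b_n$.

Let $\varepsilon_k(j)$ equal $\chi_n$ if station $k$ is ranked first for customer $j$, and $-\chi_n/(s-1)$ otherwise. As in \citet{HYY}, write
\begin{equation}\label{eq:arr}
\frac{A_k(t)}{\mu_k}=\xi_0(t-D)+U_k(\xi_0(t-D))+\frac1{\mu_k}\Big(\sum_{j\le E(t-D)}\varepsilon_k(j)+M_k(E(t-D))\Big).
\end{equation}
The $j$th difference of the martingale $M_k$ is the indicator that customer $j$ is sent to $k$, minus $1_{\{u(j)\in J_k\}}+\varepsilon_k(j)$. It is bounded and has conditional variance $O(\chi_n)$. By (F3) and a union bound, every increment of $M_k$ over $q$ steps is $O(\sqrt{\chi_nq\log n}+\log n)$. Since $\chi_n\log n=o(\ell_n)$, the martingale term in \eqref{eq:arr} is moderate, and its increments over times of length $O(h_n)$ are $o(b_n)$.

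It follows from \eqref{eq:arr} and \eqref{eq:refl} that, after time $D$, any window of length $O(h_n)$ contains idle time $O(\chi_nh_n+b_n)=o(h_n)$. So \eqref{eq:replace} applies to all such windows.

Let $\mu R_k(t)$ count the customers who appear by time $t$ and find $k$ ranked first. Put
\[
W_k(t)=U_k(\xi_0(t-D))+Z_k(t)+M_k(E(t-D))/\mu_k .
\]
For two stations, and for identical stations, \eqref{eq:arr} gives
\begin{equation}\label{eq:dyn}
\Pi L(t)=\Pi\big[vR(t-D)+W(t)+I(t)\big].
\end{equation}
In both cases, $\Pi U$ and $\Pi V$ have covariance rates $\sigma_U^2\Pi$ and $\sigma_V^2\Pi$, with $\sigma_U^2+\sigma_V^2=\sigma^2$ and $\sigma_V>0$.

Fix a time $t$ at which the range of $L$ is positive, and let $k^*$ be a longest queue. For each station, take the supremum of the times up to $t$ at which it is a shortest queue. This is at least $D$, because all queues are empty until time $D$. List the stations in decreasing order of these times, starting with a station $k_0$ that is shortest at $t$ and stopping at $k_q=k^*$. Denote the times by $t=\tau_0\ge\tau_1\ge\dots\ge\tau_q$. For $i=1,\dots,q$, put
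\[
T_i=\tau_{i-1}-\tau_i,\qquad G_i=\{k_0,\dots,k_{i-1}\},\qquad g_i=e_{k^*}-\frac1i\sum_{k\in G_i}e_k .
\]
Note that $g_i\in\mathbb H$ and $|g_i|^2=1+1/i$.

At time $\tau_i$, station $k_i$ is within $O(1)$ of the shortest queue. Hence $\langle g_q,L(\tau_q)\rangle\le O(1)$, and $\langle g_i,L(\tau_i)\rangle\le\langle g_{i+1},L(\tau_i)\rangle+O(1)$ for $i<q$. Telescoping gives
\[
L_{k^*}(t)-L_{k_0}(t)\le\sum_{i=1}^q\big\langle g_i,L(\tau_i,\tau_{i-1}]\big\rangle+O(1).
\]

We evaluate the right side by \eqref{eq:dyn}. Station $k^*$ is never shortest during $(\tau_q,t]$. It is therefore busy, and the idle times contribute a nonpositive amount. For the same reason,
\[
R_{k^*}(\tau_q-D,t-D]\le E(\tau_q-D,\tau_q]/\mu .
\]
Only stations in $G_i$ can be ranked first after time $\tau_i$. So, if $T_i>D$,
\[
\sum_{k\in G_i}R_k(\tau_i-D,\tau_{i-1}-D]\ge E(\tau_i,\tau_{i-1}-D]/\mu .
\]
Put $T_\Sigma=\sum_iT_i$ and $r=\sum_i(T_i-D)^+/(iD)$. Since $E(t)-\mu t$ is moderate and $v\to0$,
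\begin{equation}\label{eq:key}
L_{k^*}(t)-L_{k_0}(t)\le vD(1-r)+\sum_i\big\langle g_i,W(\tau_i,\tau_{i-1}]\big\rangle+o\big(\sqrt{T_\Sigma\ell_n}+b_n\big).
\end{equation}

We have $rD\ge T_\Sigma/s-D$, and $W$ is moderate. So the right side of \eqref{eq:key} is at most
\[
2vD-vT_\Sigma/s+C\sqrt{T_\Sigma\ell_n}+o(b_n).
\]
It is also positive. This forces $T_\Sigma=O(h_n)$, and it follows that $\Delta_n=O(vD+b_n)$. By Lemma~\ref{lem:idle}(a) and \eqref{eq:clock}, all clocks differ from real time by $o(h_n\ell_n)$.

By \eqref{eq:replace}, we may replace the increments of $W$ in \eqref{eq:key} by increments of $U$ and the $V_k$ over consecutive intervals of lengths $T_q,\dots,T_1$. The error is $o(b_n)$. The variance in Lemma~\ref{lem:incr}(b) is then
\[
\sigma^2\sum_iT_i\Big(1+\frac1i\Big)\le\sigma^2\Big(D\alpha_s+\sum_i\frac{i+1}{i}(T_i-D)^+\Big)\le\sigma^2D(\alpha_s+sr).
\]
There are finitely many possible lists $(g_i)$. That lemma, \eqref{eq:key}, and \eqref{eq:Lambda} therefore give $\Delta_n\le\Lambda_n+o(b_n)$. \qed

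\section{A Deterministic Control Problem}

We now measure time in units of $D$ and queue lengths in units of $vD$. A \emph{plan} on $[0,K]$ consists of a continuous piecewise linear function $x:[0,K]\to\mathbb R^s$ and a step function $\iota$ with values in $\{1,\dots,s\}$, such that $x_{\iota(u)}(u)=\min_kx_k(u)$. Its \emph{cost} is
\[
\int_1^K\big|\dot x(u)-e_{\iota(u-1)}\big|^2\,du .
\]
We say that station $\iota(u)$ is \emph{selected} at time $u$ and \emph{lifted} at time $u+1$. A plan is \emph{flat} if all coordinates of $x(K)$ are equal and $\iota$ is constant on $(K-1,K)$.

\begin{lemma}\label{lem:flat}
Every plan on $[0,1]$ can be extended to a flat plan of arbitrarily small cost.
\end{lemma}

\begin{proof}
In \emph{free motion}, $\dot x(u)=e_{\iota(u-1)}$, and the selected station is kept until it is about to rise strictly above another station. That other station is then selected, and we call this a \emph{switch}. Free motion costs nothing. Switches keep occurring, because a station that stays selected is eventually the only one lifted.

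At a switch at time $K\ge2$, call the maximal intervals of constancy of $\iota$ in $(K-1,K)$ \emph{blocks}. Let their stations be $k_1,\dots,k_N$ and their lengths be $l_1,\dots,l_N$, so that $\sum_il_i=1$. Let $k_{N+1}$ be the newly selected station. The station being replaced is the one being lifted, so $k_N=k_1$. Subtract a constant so that $x_{k_1}=x_{k_{N+1}}=0$. For a given word $k_1,\dots,k_{N+1}$, the state then consists of $l$ and the other $s-2$ coordinates of $x$.

The next switch cannot occur while the first block is being lifted. By the next switch, one block has therefore been added and at least one has been removed. Thus $N$ never increases.

\emph{Step 1: reaching $N=1$.} Suppose $N>1$, so that $N\ge3$, and suppose that $N$ never decreases. Then every switch occurs while the second block is being lifted. Hence $k_{i+N-1}=k_i$ for all $i$, and the initial word determines all later selections. In particular, $k_{N+1}=k_2$ and $k_{N+2}=k_3$. The state at the next switch is
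\[
l'=(l_2-a,\ l_3,\dots,l_N,\ l_1+a),\qquad x'=x+l_1e_{k_1}+ae_{k_2}-a(1,\dots,1),
\]
where $a=l_1$ if $k_3=k_1$, and $a=x_{k_3}$ otherwise.

Regard this as a linear map from $(l,(x_k)_{k\ne k_1,k_2})$ to $(l',(x'_k)_{k\ne k_2,k_3})$. If $k_3=k_1$, it replaces $l_1$ by $2l_1$. Otherwise, it replaces $(l_1,x_{k_3})$ by $(l_1+x_{k_3},\,l_1-x_{k_3})$. In both cases, the other coordinates are only reordered and shifted by multiples of $a$. The determinant is therefore $\pm2$. Since $\sum_il_i$ is preserved, the map doubles volume on the hyperplane $\sum_il_i=1$.

Also $0\le x_k'\le x_k\vee1$. So any bounded set of states with the given word from which $N$ never decreases is mapped into a fixed bounded set by the $p$th iterate, which multiplies volume by $2^p$. As $p$ is arbitrary, such states form a null set.

On the other hand, a set of states of positive volume can be reached at arbitrarily small extra cost. To vary $l$, reparametrize $(x,\iota)$ on $[K-1,K]$ by a piecewise linear bijection whose slopes are close to 1. To vary $x$, raise the coordinates other than $k_1$ and $k_{N+1}$ by small amounts, linearly over the last block. Both operations produce a plan, and the change in cost tends to 0 with the size of the perturbation.

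We can thus move to a state from which free motion decreases $N$. After finitely many repetitions, $N=1$.

\emph{Step 2: equalizing the levels.} Now one station has been selected during the whole last unit of time. Let $y_1\le\dots\le y_{s-1}$ be the levels of the other stations; the first station is also at level $y_1$.

Select the other station at level $y_1$. During one unit of time, the first station rises to $y_1+1$. The selected station then rises until it meets the lowest of the rest. We arrive at a state of the same kind, in whose list $y_1$ has been replaced by $y_1+1$.

After finitely many such steps, $y_{s-1}\le y_1+1$. From then on, a cycle of $s-1$ steps adds 1 to every entry of the list. During the first unit of time of each cycle, lower each $y_i$ linearly to $y_1\vee(y_i-\eta)$. This costs at most $s\eta^2$. After $\lceil1/\eta\rceil$ cycles the plan is flat, and the total cost of these cycles is $O(\eta)$.
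\end{proof}

For $\nu>0$, put
\[
\Psi(\nu)=\max_{r\ge0}\big\{1-r+\nu^{-1}\sqrt{\alpha_s+sr}\big\}.
\]

\begin{lemma}\label{lem:worst}
For $\nu,\epsilon>0$, every flat plan can be extended, at an additional cost less than $\nu^{-2}$, so that its final range exceeds $\Psi(\nu)-\epsilon$.
\end{lemma}

\begin{proof}
Let $r$ attain the maximum, and take $\omega>0$ slightly smaller than $1/(\nu\sqrt{\alpha_s+sr})$. If $r>0$, the latter number equals $2/s$, so we may assume $\omega\ge1/s$ in that case. Shift time so that the flat plan ends at 0, and let $k^*$ be its last selected station.

The extension has phases $i=s-1,\dots,1$. In phase $i$, we select only from a group $G_i$ of $i$ stations, and
\[
\dot x(u)=e_{\iota(u-1)}+\omega g_i,\qquad g_i=e_{k^*}-\frac1i\sum_{k\in G_i}e_k .
\]
The term $\omega g_i$ moves the group rigidly. The first group consists of all stations except $k^*$.

The first phase has length $T_{s-1}=1+(s-1)r$ and consists of $\lfloor r\rfloor+1$ rounds and one final unit of time. In the first round, each member of the group is selected in turn for time $r-\lfloor r\rfloor$. In each later round, each member is selected in turn for one unit. Each later round begins with the station that ended the previous one. The station that ends the last round stays selected during the final unit.

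We check that the selected station is always lowest. Up to the rigid motion, a member's height at time $u$ is the time for which it was selected during $[0,(u-1)^+]$. In the first round, the selected member has height 0. A member that ends a round has the least selected time throughout that round, so it is lowest during the following unit of time. Any other member selected in a later round has exactly the height allotted by the earlier rounds, and every member has reached that height. Finally, $x_{k^*}(u)$ exceeds the average of the group by
\[
u\wedge1+\frac{\omega su-(u-1)^+}{s-1}\ge0 .
\]

At the end of the first phase, all members have height $r$, and a single member has been selected during the last unit. Each later phase has length $T_i=1$. At its start, remove the last selected member from the group, and select one remaining member throughout the phase. The group is not lifted and moves down rigidly, while the stations outside it do not move down. The selection is therefore valid.

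Since $\sum_iT_i(1+1/i)=\alpha_s+sr$, the additional cost is $\omega^2(\alpha_s+sr)<\nu^{-2}$. Station $k^*$ has been lifted by 1, and the member of $G_1$ by $r$. Their final difference is $1-r+\omega(\alpha_s+sr)$, which exceeds $\Psi(\nu)-\epsilon$ for a suitable $\omega$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:rjsq}(b), (c), and Corollary~\ref{cor:opt}}

Put $\nu_n=v\sqrt{D/(2\sigma^2\ell_n)}$, so that $\Lambda_n=vD\,\Psi(\nu_n)$. An $\mathbb H$-valued function $f$ can be realized as the sum of targets for $\Pi U$ and $\Pi V$ with total action $\sigma^{-2}\int|\dot f|^2$. To do so, assign to them the fractions $\sigma_U^2/\sigma^2$ and $\sigma_V^2/\sigma^2$ of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:rjsq}(b)]
Here $\nu_n$ is bounded. By part (a), $\Delta_n=O(b_n)$, so (H2) applies. Fix a small $\eta>0$, and divide the indices $n$ into two cases.

\emph{Case 1: $\nu_n\le\eta$.} Now $h_n=\ell_n/v^2$, $b_n=vh_n$, and $D=O(\eta^2)h_n$. Also $\Lambda_n=(s\sigma^2/2+O(\eta^2))b_n$. For $\theta'<1$, take $K=\theta's(s-1)\sigma^2/2$. Let $k$ be a longest queue at time $t_i$, and put
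\[
g=e_k-\frac1{s-1}\sum_{k'\ne k}e_{k'} .
\]
Use the target $f(u)=\sqrt2\,ug/s$, which has action $\theta'$, with tolerance $\eta$.

Consider a hit in which all servers are busy. Shifting the routing noise by $D$ changes its increment by $O(\sqrt{D\ell_n})+o(b_n)=O(\eta)b_n$. So $\langle g,W\rangle$ increases by $(2K/(s-1)-O(\eta))b_n$. The term $vR$ in \eqref{eq:dyn} contributes at least $-(K/(s-1)+o(1))b_n$, and $\langle g,L(t_i)\rangle\ge0$. Hence
\[
\Delta_n\ge\big(\theta's\sigma^2/2-O(\eta)\big)b_n=(\theta'-O(\eta))\Lambda_n .
\]

\emph{Case 2: $\nu_n>\eta$.} Now $h_n$ has the same order as $D$, and we may take $h_n=D$ instead. Fix $\epsilon>0$. The function $\Psi$ is continuous and at least 1. By dividing the indices into finitely many classes, we may therefore assume that $\nu_n\le\nu$ and $\Psi(\nu_n)\le\Psi(\nu)+\epsilon$ for a fixed $\nu$.

In a window in which all servers are busy, put $x^n(u)=\Pi L(t_i+Du)/(vD)$. By \eqref{eq:refl} and \eqref{eq:dyn},
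\begin{equation}\label{eq:scaled}
x^n(u)=\psi^n(u\wedge1)+f^n(u)+D^{-1}\Pi R(t_i,\ t_i+D(u-1)^+]+o(1),
\end{equation}
where
\begin{align*}
\psi^n(u)&=\Pi\big[L(t_i)+Y(t_i,t_i+Du]\big]/(vD),\qquad 0\le u\le1,\\
f^n(u)&=\Pi\big[Z(t_i,t_i+Du]+U(\xi_0(t_i),\ \xi_0(t_i+D(u-1)^+)]\big]/(vD).
\end{align*}
The function $\psi^n$ is $\mathcal F_{t_i}$-measurable. By part (a) and \eqref{eq:arr}, it satisfies $|\psi^n(0)|\le C$ and $|\psi^n(u)-\psi^n(u')|\le C|u-u'|^{1/2}+o(1)$. By the Arzel\`a--Ascoli theorem, it is within $o(1)$, in the uniform norm, of the compact set $\mathcal C$ of $\mathbb H$-valued functions that satisfy these bounds without the error term.

For each $\psi\in\mathcal C$, we construct a path $x$ on some interval $[0,K_\psi]$ whose lowest coordinate $\iota(u)$ is unique for almost every $u$.
\begin{itemize}
\item On $[0,1]$, let $x(u)=\psi(u)+u\zeta$, where $\zeta\in\mathbb H$ is small. For each pair $k\ne k'$, only countably many values of $\zeta_k-\zeta_{k'}$ produce ties on a set of positive measure. We avoid these values.
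\item On $[1,2]$, let $\dot x$ be a step function close to $e_{\iota(u-1)}$ in $L^2$. This gives a plan on $[1,2]$.
\item Extend this plan by Lemma~\ref{lem:flat} and then by Lemma~\ref{lem:worst}.
\item On $[1,K_\psi]$, lower the selected coordinate by a small multiple of the distance from $u$ to the nearest endpoint or discontinuity of $\iota$. The lowest coordinate becomes unique almost everywhere, $\iota$ is unchanged, and the cost changes arbitrarily little.
\end{itemize}
Define $f$ by
\[
\Pi x(u)=\psi(u\wedge1)+f(u)+\Pi\int_0^{(u-1)^+}e_{\iota(r)}\,dr .
\]
Then $\nu^2\int|\dot f|^2<1$, the contribution of $[0,1]$ to this integral is as small as we wish, and the range of $x(K_\psi)$ exceeds $\Psi(\nu)-\epsilon$.

Since $vD=\sqrt2\,b_n\nu_n\sigma$, making $f^n$ follow $f$ corresponds to the target $\nu_n\sigma f$. On $[0,1]$, assign this target entirely to $V$, which is possible because $\sigma_V>0$. After time 1, split its increments between $U$ and $V$ as above, advancing the share of $U$ by one unit of time. The total action is at most a constant less than 1 that does not depend on $n$.

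The path is stable in the following sense. Suppose that $\psi^n\to\psi$ and $f^n\to f$ uniformly in \eqref{eq:scaled}. Then $x^n\to\Pi x$ uniformly on $[0,1]$. Suppose this convergence holds on $[0,p]$. The set on which $x$ has a unique lowest coordinate is open and has full measure, and $E(t_i,t_i+Du]/(\mu D)\to u$. Hence
\[
D^{-1}R(t_i,t_i+Du]\to\int_0^ue_{\iota(r)}\,dr\quad\text{uniformly on }[0,p],
\]
and \eqref{eq:scaled} extends the convergence to $[0,p+1]$. By induction, it holds on $[0,K_\psi]$. Consequently, there is $\delta_\psi>0$ such that, for large $n$, the range of $x^n(K_\psi)$ exceeds $\Psi(\nu)-2\epsilon$ whenever $\|\psi^n-\psi\|_\infty<\delta_\psi$ and $\|f^n-f\|_\infty<\delta_\psi$.

Cover $\mathcal C$ by finitely many of the open balls of radius $\delta_\psi$ about $\psi$. Let $K$ be the largest of the corresponding $K_\psi$, and extend the targets to $[0,K]$ as constants. Give each window the target of the first ball that contains $\psi^n$, or the zero target if there is none. The actions are bounded by some $\theta'<1$. With a small enough tolerance, (H2) gives
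\[
\Delta_n\ge vD(\Psi(\nu)-2\epsilon)\ge(1-3\epsilon)\Lambda_n .
\]
Letting $\epsilon\to0$, $\eta\to0$, and $\theta'\uparrow1$ in the two cases completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rjsq}(c)]
Here $h_n=D$, $b_n=o(\chi_nD)$, and $\Lambda_n\sim vD$. Let $D\le u\le t\le u+O(D)$, and suppose that all customers who appear during $(u-D,t-D]$ find station $k$ ranked first. By \eqref{eq:arr} and \eqref{eq:refl},
\begin{equation}\label{eq:push}
L_k(u,t]\ge\frac{\mu}{\mu_k}\chi_n(t-u)-O(b_n),\qquad L_{k'}(u,t]\le O(b_n)\quad\text{for }k'\ne k .
\end{equation}
All queues are empty until time $D$, so the hypothesis holds for the station of highest priority with $u=D$ and $t=2D$. For identical stations, this gives
\[
\Delta_n\ge s\chi_nD-O(b_n)=(1-1/s-o(1))\,vD .
\]

Now let $s=2$. Call $\tau\ge D$ a \emph{turning time} if $|L_1(\tau)-L_2(\tau)|$ is at most the largest possible jump of $L_1-L_2$, and all customers who appear during $(\tau-D,\tau]$ find the same station $k$ ranked first. The time $D$ is a turning time.

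After a turning time, \eqref{eq:push} shows that $k$ is strictly longer during $[\tau+o(D),\tau+D]$, and longer by at least $\chi_nD/2$ at the end of this interval. Over a time $u=O(D)$, each queue length changes by $O(\chi_nu+b_n)$. So $k$ remains strictly longer until time $\tau+(1+c)D$, for some constant $c>0$. The first time $\tau'>\tau+D$ at which $k$ is not strictly longer is therefore another turning time. Applying \eqref{eq:push} to the other station from time $\tau+D+o(D)$ onward gives $\tau'-\tau=O(D)$.

We have $\Lambda_n=o(\sqrt n)$. By the functional central limit theorem, $(E-\sum_kS_k)(n\,\cdot)/\sqrt n$ converges to a nondegenerate Brownian motion with drift, whose maximum over $[0,T/2]$ is almost surely positive. By \eqref{eq:total}, with probability tending to 1, $Q_1+Q_2>2\mu\Lambda_n$ on some subinterval of $[0,nT]$ of length $n^{3/4}$. By part (a), both servers are then busy on that interval. It contains $[\tau,\tau+D]$ for some turning time $\tau$, and \eqref{eq:dyn} gives $|L_1-L_2|(\tau+D)\ge vD-O(b_n)$.
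\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
Pass to a subsequence on which $n^{1/4}\chi_n/\sqrt{\log n}$ converges in $[0,\infty]$. If the limit is $0$ or $\infty$, then $\Lambda_n/a_n\to\infty$, and Theorem~\ref{thm:rjsq} gives $\Delta_n/a_n\to\infty$ in probability. Otherwise, $\ell_n=\frac12\log n$ for large $n$, condition \eqref{eq:growth} holds, and $\Delta_n/\Lambda_n\to1$ with probability 1.

As a function of $v$, the second branch of \eqref{eq:Lambda} is increasing. The first branch has its unique minimum at
\[
v^2=\frac{s^2\sigma^2\ell_n}{2D(s+\alpha_s)},
\]
which lies in its range and corresponds to $\chi_n=\chi_n^*$. The minimum value is $\sigma\sqrt{2\ell_nD(s+\alpha_s)}=\kappa_{\mathrm{RJSQ}}\,a_n$.
\end{proof}

\end{document}
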